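\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{itemsep=4pt, topsep=4pt}
\setlist[itemize]{itemsep=4pt, topsep=4pt}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}

\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Fact}{\operatorname{Fact}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ch}{A^{\bullet}}
\newcommand{\wt}{\widetilde}

\title[Chow rings of wonderful compactifications: a short proof]{Chow rings of wonderful compactifications:\\ a short proof}
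\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallardo, Gonz\'alez-Anaya and Gonz\'alez recently described the Chow ring of the wonderful compactification of an arbitrary building set by generators and relations, under the hypothesis that every Chow class on a member of the arrangement extends to the ambient variety. We give a short proof of their theorem in the same generality. Once the relations are indexed by subsets of the building set, the presentation keeps its form when a minimal element is blown up, and the theorem follows by induction from Keel's formula. Restricted building sets are not needed, and nested sets play no part in the induction.
\end{abstract}

\maketitle

\section{Introduction}
\label{section.introduction}

Blowing up a suitable family of subvarieties, one after another, turns their union into a simple normal crossings divisor. The models of De Concini and Procesi \cite{DP}, the configuration spaces of Fulton and MacPherson \cite{FM}, and the moduli space $\overline{M}_{0,n}$ \cite{Keel} all arise in this way. Li \cite{Li} showed that they are instances of one construction, the wonderful compactification of a building set, and he computed its Chow groups in \cite{LiMotive}. The ring structure was recently determined, under a surjectivity hypothesis, by Gallardo, Gonz\'alez-Anaya and Gonz\'alez \cite{GGG}. The purpose of this article is to give a simpler proof of their theorem. We begin with the definitions that enter its statement.

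A \emph{building set} on a smooth variety $X$ is a finite set $\cG$ of smooth subvarieties $Y\subsetneq X$ with the following property. Every nonempty scheme-theoretic intersection $Z$ of one or more members of $\cG$ is a smooth variety, and the minimal members of $\cG$ containing $Z$ are transversal and cut out $Z$. These members are the \emph{factors} of $Z$, and we write $\Fact(Z)$ for the set of them. The intersections $Z$ form the \emph{arrangement} $\cA$. A subset of $\cG$ is \emph{nested} if it equals $\Fact(Z_1)\cup\dots\cup\Fact(Z_r)$ for some chain $Z_1\subseteq\dots\subseteq Z_r$ in $\cA$, with $r\geq0$.

The wonderful compactification $X_\cG$ is a smooth iterated blow-up of $X$ with one boundary divisor $D_Y$ for each $Y\in\cG$. Pullback of classes from $X$ and the rule $E_Y\mapsto[D_Y]$ define a homomorphism from a polynomial ring to its integral Chow ring,
\[
\Phi\colon \Ch(X)[E_Y\mid Y\in\cG]\longrightarrow \Ch(X_\cG).
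\]
For $S\subseteq\cG$, $Y\in\cG$ and a smooth closed $Z\subseteq X$, put
\[
E^S:=\prod_{G\in S}E_G,\qquad
\sigma_Y:=\sum_{G\in\cG,\ G\subseteq Y}E_G,\qquad
J_Z:=\ker\bigl(\Ch(X)\to\Ch(Z)\bigr).
\]
The lifted Chern polynomials below are elements of $\Ch(X)[t]$ that record the class and the normal bundle of one subvariety inside another; see Definition~\ref{definition.Chern}.

\begin{theorem}[{\cite[Theorem~1.1]{GGG}}]\label{theorem.main}
Let $\cG$ be a building set on a smooth variety $X$ such that $\Ch(X)\to\Ch(Z)$ is onto for every $Z\in\cA$. For all $Y\in\cG$ and $Z\in\cA\cup\{X\}$ with $Y\subsetneq Z$, choose any lifted Chern polynomial $P_{Z,Y}(t)$ of $Y$ in $Z$. Then $\Phi$ is surjective, and its kernel is generated by
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E^S$, \ for $S\subseteq\cG$ not nested;
\item $E^{\Fact(Z)}\cdot J_Z$, \ for $Z\in\cA$;
\item $P_{X,Y}(-\sigma_Y)$, \ for $Y\in\cG$;
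\item $E^{\Fact(Z)}\cdot P_{Z,Y}(-\sigma_Y)$, \ for $Y\in\cG$ and $Z\in\cA$ with $Y\subsetneq Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{GGG} is the only earlier one that we know in this generality. Like Petersen's proof for weighted Fulton--MacPherson spaces \cite{PetersenFM}, and like the computation of De Concini and Gaiffi for toric arrangements \cite{DG}, it splits off the \emph{last} blow-up. The center of that blow-up is the strict transform of a maximal element $Y\in\cG$, and most of the work goes into understanding it. One shows that $\cG$ restricts to a building set on $Y$, that the center is the wonderful compactification of this restriction, and that the two towers of blow-ups are compatible. One then compares boundary divisors, factors and nested sets on the two sides, and lifts the four families of relations case by case.

We split off the \emph{first} blow-up instead. Its center is a minimal element of $\cG$, whose Chow ring is known by hypothesis, and the remaining blow-ups form the wonderful compactification of a smaller building set. To avoid following factors and nested sets through this step, we use a redundant list of relations that mentions neither. For $S\subseteq\cG$ and $Y\in\cG$, put
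\[
Z_S:=\bigcap_{G\in S}G,\qquad \cG_{>Y}:=\{G\in\cG\mid G\supsetneq Y\}.
\]
Here $Z_S=X$ if $S$ is empty, and $J_{Z_S}$ is the unit ideal if $Z_S$ is empty.

\begin{theorem}\label{theorem.subsets}
Let $\cG$ be a building set on a smooth variety $X$ such that $\Ch(X)\to\Ch(Z)$ is onto for every $Z\in\cA$. For all $Y\in\cG$ and $S\subseteq\cG_{>Y}$, choose any lifted Chern polynomial $Q_{S,Y}(t)$ of $Y$ in $Z_S$. Then $\Phi$ is surjective, and its kernel is generated by
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E^S\cdot J_{Z_S}$, \ for $S\subseteq\cG$;
\item $E^S\cdot Q_{S,Y}(-\sigma_Y)$, \ for $Y\in\cG$ and $S\subseteq\cG_{>Y}$.
\end{enumerate}
\end{theorem}

The induction closes for the following reason. Blow up a minimal element $F$, and apply Keel's formula to the strict transform of each $Z_S$. This shows that the relations (a) on $\Bl_FX$ account for the relations (a) on $X$ together with the relations (b) for $Y=F$. The relations (b) on $\Bl_FX$ are the relations (b) on $X$ for $Y\neq F$. Theorem~\ref{theorem.main} then follows by discarding redundant generators.

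The ingredients have precedents. Relations indexed by subsets of the building set go back to De Concini and Procesi \cite[Section~5]{DP}, and relations of the shape (b) appear in \cite[Theorem~7.1]{DG} and \cite[Section~2]{PetersenPD}. In the latter article Petersen also inducts on the first blow-up, in order to study Poincar\'e duality, and observes that this preserves the surjectivity hypothesis. Computing the kernel of restriction to a strict transform from Keel's formula is a device of \cite[Section~5]{FM}, corrected in \cite[Section~2]{PetersenFM} and extended in \cite[Section~2.4]{GGG}. Our contribution is the observation that the list (a)--(b) is stable under the first blow-up, so that nothing further is required. The proof relies on Li's construction of $X_\cG$, on Keel's formula for a single blow-up, and on standard facts from \cite{Fulton}. It uses no result of \cite{GGG}, nor the additive decomposition of \cite{LiMotive}.

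Section~\ref{section.background} collects the background. Section~\ref{section.minimal} describes the blow-up of a minimal element, and Section~\ref{section.proof} proves the two theorems. Section~\ref{section.example} follows the inductive step through an example.

\section{Background: blow-ups and wonderful compactifications}
\label{section.background}

This section fixes our conventions and states the known results on which the proof rests.

\begin{notation}
The ground field is algebraically closed, of any characteristic. Varieties are reduced and irreducible, and subvarieties and points are closed. Intersections are scheme-theoretic, so that $T_x(U\cap W)=T_xU\cap T_xW$. Smooth subvarieties of a smooth variety $V$ are \emph{transversal in $V$} if, at each point, the conormal spaces of those passing through the point are linearly independent. For two subvarieties $U$ and $W$ this says that $T_xU+T_xW=T_xV$ for all $x\in U\cap W$; in particular, they may be disjoint. We will twice use the modular law for subspaces $L,M,N$ of a vector space:
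\begin{equation}\label{equation.modular}
L\subseteq M\subseteq L+N\quad\Longrightarrow\quad M=L+(M\cap N).
\end{equation}
\end{notation}

\subsection{Li's construction}

Let $\pi\colon\wt X\to X$ be the blow-up of a smooth variety along a smooth subvariety $F\subsetneq X$, with exceptional divisor $E$. The \emph{strict transform} $\wt Z$ of a subvariety $Z$ is the closure of $\pi^{-1}(Z\smallsetminus F)$. It is empty if $Z\subseteq F$. Otherwise it is the blow-up $\Bl_{Z\cap F}Z$, with exceptional divisor $E\cap\wt Z$ \cite[B.6.9]{Fulton}. Hence, if $Z$ and $Z\cap F$ are smooth and $x\in Z\cap F$, then
\begin{equation}\label{equation.fiber}
\wt Z\cap\pi^{-1}(x)=\mathbb{P}\bigl((T_xZ+T_xF)/T_xF\bigr)\ \subseteq\ \mathbb{P}(T_xX/T_xF)=\pi^{-1}(x),
\end{equation}
where $\mathbb{P}$ denotes the space of lines. The \emph{dominant transform} of $Z$ is $\pi^{-1}(Z)$ if $Z\subseteq F$, and $\wt Z$ otherwise. In both cases it maps onto $Z$.

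For a nonempty building set $\cG$, the variety $X_\cG$ is defined as the closure of $X\smallsetminus\bigcup_{Y\in\cG}Y$ in $\prod_{Y\in\cG}\Bl_YX$. For the empty building set it is $X$.

\begin{theorem}[{\cite[Propositions~2.8 and 2.13, Theorem~1.2]{Li}}]\label{theorem.Li}
Let $\cG$ be a building set on a smooth variety $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $F\in\cG$ is minimal, the dominant transforms of the members of $\cG$ form a building set on $\Bl_FX$.
\item List $\cG$ as $Y_1,\dots,Y_n$ so that $Y_i\subseteq Y_j$ implies $i\leq j$. Then $X_\cG$ is obtained from $X$ by blowing up the successive dominant transforms of $Y_1,\dots,Y_n$ in this order. All the centers are smooth, and the divisor $D_Y$ is the final dominant transform of $Y$.
\item If $S\subseteq\cG$ is not nested, then $\bigcap_{Y\in S}D_Y=\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{The Chow ring of one blow-up}

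We use the same letter for a divisor and its class, and we usually omit pullbacks along blow-ups from the notation.

\begin{definition}[Chern polynomials]\label{definition.Chern}
Let $W\subseteq V$ be smooth varieties, with $W$ closed of codimension $d\geq0$. A \emph{Chern polynomial of $W$ in $V$} is a polynomial $\sum_{i=0}^d a_it^{d-i}$ with $a_i\in A^i(V)$ such that
\[
a_0=1,\qquad a_d=[W],\qquad a_i|_W=c_i(N_{W/V})\ \text{ for all } i.
\]
It equals $1$ if $W=V$. When $V$ is a subvariety of a smooth variety $X$, a \emph{lifted Chern polynomial of $W$ in $V$} is any element of $\Ch(X)[t]$ whose restriction to $V$ is a Chern polynomial of $W$ in $V$. One exists whenever $\Ch(X)$ surjects onto $\Ch(V)$ and $\Ch(W)$.
\end{definition}

\begin{lemma}[Keel's formula {\cite[Appendix, Theorem~1]{Keel}}]\label{lemma.Keel}
Let $C\subsetneq V$ be a smooth subvariety of a smooth variety, with a Chern polynomial $P(t)$. If $\Ch(V)\to\Ch(C)$ is onto with kernel $J$, then sending $e$ to the exceptional divisor gives an isomorphism of $\Ch(V)$-algebras
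\[
\Ch(V)[e]/\langle\, e\cdot J,\ P(-e)\,\rangle\ \cong\ \Ch(\Bl_CV).
\]
\end{lemma}

The following rules are due to Fulton and MacPherson \cite[Lemmas~5.1 and 5.2]{FM}. We recall why they hold.

\begin{lemma}\label{lemma.Chern}
Let $P(t)$ be a Chern polynomial of $W$ in $V$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a smooth subvariety $U\subseteq V$ is transversal to $W$, and $U\cap W$ is nonempty and irreducible, then $P(t)|_U$ is a Chern polynomial of $U\cap W$ in $U$.
\item Let $C\subsetneq V$ be a smooth subvariety or the empty set, and let $E$ be the exceptional divisor of $\Bl_CV$. A Chern polynomial of $\wt W$ in $\Bl_CV$ is given by $P(t)$ if $W$ is transversal to $C$, and by $P(t-E)$ if $C\subsetneq W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), and in the transversal case of (ii), the new subvariety is the inverse image of $W$ and has the same codimension $d$. Its class and its normal bundle are therefore the pullbacks of those of $W$. If $C\subsetneq W$, the normal bundle of $\wt W$ is $N_{W/V}\otimes\mathcal{O}(-E)$ by \cite[B.6.10]{Fulton}, so $P(t-E)$ has the required restriction to $\wt W$. By the blow-up formula \cite[Theorem~6.7]{Fulton}, the difference $[W]-[\wt W]$ is the pushforward from $E$ of the degree $d-1$ part of $c(N_{W/V})/(1+E)$. Thus
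\[
[\wt W]=[W]-E\sum_{i=0}^{d-1}a_i(-E)^{d-1-i}=P(-E),
\]
which is the constant term of $P(t-E)$.
\end{proof}

\section{Blowing up a minimal element}
\label{section.minimal}

Throughout this section $\cG$ is a building set on $X$, the element $F\in\cG$ is minimal, and $\pi\colon\wt X\to X$ is the blow-up along $F$, with exceptional divisor $E$. We set
\[
\cH:=\cG\smallsetminus\{F\},\qquad \wt\cH:=\{\wt Y\mid Y\in\cH\},\qquad S^+:=S\cap\cG_{>F}\quad\text{for }S\subseteq\cH.
\]
We first identify the intersections of members of $\wt\cH$, and then compute their Chow rings.

\subsection{The transformed building set}

Everything in this section comes from one transversality statement. It is a form of Li's $F$-factorization \cite[Definition-Lemma~2.6]{Li}; see \cite[Section~3]{DG} for a similar argument.

\begin{lemma}\label{lemma.transversal}
Let $S\subseteq\cH$. Then $Z_S$ and $F$ are transversal in $Z_{S^+}$, that is,
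\[
T_xZ_S+T_xF=T_xZ_{S^+}\qquad\text{for all }x\in Z_S\cap F.
\]
In particular, a member of $\cH$ that does not contain $F$ is transversal to $F$ in $X$.
\end{lemma}

\begin{proof}
Let $x\in Z_S\cap F$. Being minimal in $\cG$, the variety $F$ is a factor of $Z_S\cap F$. Let $W$ be the intersection of the other factors, or $X$ if there are none. The factors are transversal, so $T_xF+T_xW=T_xX$. Each $Y\in S\smallsetminus S^+$ contains some factor of $Z_S\cap F$. That factor is not $F$, so $Y\supseteq W$. Hence $Z_{S^+}\cap W\subseteq Z_S$. Since $Z_{S^+}$ contains both $F$ and $Z_S$, the modular law \eqref{equation.modular} gives
\[
T_xZ_{S^+}=T_xF+T_x(Z_{S^+}\cap W)\subseteq T_xF+T_xZ_S\subseteq T_xZ_{S^+}.\qedhere
\]
\end{proof}

\begin{proposition}\label{proposition.geometry}
With the notation above:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bigcap_{Y\in S}\wt Y=\wt{Z_S}$ for every $S\subseteq\cH$;
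\item $\wt\cH$ is a building set on $\wt X$, and $Y\mapsto\wt Y$ is an isomorphism of posets $\cH\to\wt\cH$;
\item $\wt X_{\wt\cH}=X_\cG$, with $D_{\wt Y}=D_Y$ for $Y\in\cH$, and $E$ pulls back to $D_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
No member of $\cH$ lies in $F$, so $\wt\cH\cup\{E\}$ is the building set of Theorem~\ref{theorem.Li}(i).

(i) The left side is reduced because $\wt\cH\cup\{E\}$ is a building set, so it suffices to compare points. Both sides lie over $Z_S$, and they agree away from $E$. Let $x\in Z_S\cap F$. Applying Lemma~\ref{lemma.transversal} first to each $\{Y\}$ and then to $S$, we get
\[
\bigcap_{Y\in S}(T_xY+T_xF)=\bigcap_{Y\in S^+}T_xY=T_xZ_{S^+}=T_xZ_S+T_xF .
\]
By \eqref{equation.fiber}, the two sides have the same fiber over $x$.

(ii) By (i), a nonempty intersection of members of $\wt\cH$ is not contained in $E$. Its factors with respect to $\wt\cH\cup\{E\}$ are therefore the minimal members of $\wt\cH$ containing it, so $\wt\cH$ is a building set. The map $Y\mapsto\wt Y$ and its inverse $\wt Y\mapsto\pi(\wt Y)$ both preserve inclusions.

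(iii) List $\cG$ as in Theorem~\ref{theorem.Li}(ii), starting with $F$. By (ii), the blow-ups after the first are exactly those that construct $\wt X_{\wt\cH}$ and its boundary divisors. Each of their centers maps onto a member of $\cH$, so it is not contained in the current transform of $E$, which maps onto $F$. At every step, the pullback of this divisor is thus its strict transform.
\end{proof}

\subsection{Chow rings of the transformed intersections}

We now assume that $\Ch(X)\to\Ch(Z)$ is onto for all $Z\in\cA$, and we fix polynomials $Q_{S,Y}$ as in Theorem~\ref{theorem.subsets}. For $Y\in\cH$, let $\varepsilon_Y=1$ if $F\subseteq Y$, and $\varepsilon_Y=0$ otherwise. Note that $\cG_{>Y}\subseteq\cH$ for every $Y\in\cG$, because $F$ is minimal.

\begin{proposition}\label{proposition.Chow}
Let $S\subseteq\cH$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\Ch(X)$-algebra homomorphism $\rho_S\colon\Ch(X)[E_F]\to\Ch(\wt{Z_S})$ that sends $E_F$ to the restriction of $E$ is surjective, with kernel
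\[
K_S:=\bigl\langle\, J_{Z_S},\ \ E_F\cdot J_{Z_S\cap F},\ \ Q_{S^+,F}(-E_F)\,\bigr\rangle .
\]
\item If $Y\in\cH$ and $S\subseteq\cG_{>Y}$, then $Q_{S,Y}(t-\varepsilon_YE)\in\Ch(\wt X)[t]$ is a lifted Chern polynomial of $\wt Y$ in $\wt{Z_S}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z:=Z_S$ and $C:=Z\cap F$.

(i) Let $P(t):=Q_{S^+,F}(t)|_Z$. By hypothesis $\Ch(Z)=\Ch(X)/J_Z$, and $\Ch(Z)\to\Ch(C)$ is onto with kernel $J:=J_C/J_Z$. So the assertion is that $\rho_S$ induces an isomorphism
\[
\Ch(Z)[E_F]/\langle\,E_F\cdot J,\ P(-E_F)\,\rangle\ \cong\ \Ch(\wt Z).
\]
If $\emptyset\neq C\neq Z$, then $P$ is a Chern polynomial of $C$ in $Z$, by Lemma~\ref{lemma.transversal} and Lemma~\ref{lemma.Chern}(i) with $V=Z_{S^+}$. The assertion is then Keel's formula for $\wt Z=\Bl_CZ$.

Two degenerate cases remain. If $C=\emptyset$, then $\wt Z\cong Z$ misses $E$, the ideal $J$ is the unit ideal, and $P(0)=0$ because it is the restriction to $Z$ of $[F]\in\Ch(Z_{S^+})$. Both sides are then $\Ch(Z)$. If $C=Z\neq\emptyset$, then $\wt Z=\emptyset$, and Lemma~\ref{lemma.transversal} gives $\dim F=\dim Z_{S^+}$. Hence $P=1$, and both sides are zero.

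(ii) Here $Y\subseteq Z$, so $C\neq Z$, and $\wt Y$ is the strict transform of $Y$ in $\wt Z=\Bl_CZ$. If $\varepsilon_Y=1$, then $C=F\subsetneq Y$. If $\varepsilon_Y=0$, then at each $x\in Y\cap C$ we have $T_xY+T_xF=T_xX$ by Lemma~\ref{lemma.transversal}, and hence $T_xY+T_xC=T_xZ$ by \eqref{equation.modular}. In either case Lemma~\ref{lemma.Chern}(ii) applies with $V=Z$ and $W=Y$.
\end{proof}

\section{The presentation of the Chow ring}
\label{section.proof}

We prove Theorem~\ref{theorem.subsets} by induction, and then remove the redundant relations to obtain Theorem~\ref{theorem.main}.

\subsection{Proof of Theorem~\ref{theorem.subsets}}

The induction is on $|\cG|$, for all $X$ and all choices of the polynomials $Q_{S,Y}$ at once.

\smallskip
\textbf{Step 1: Base case.}
If $\cG=\emptyset$, then $\Phi$ is the identity of $\Ch(X)$, and the only relation is $J_X=0$.

\smallskip
\textbf{Step 2: Inductive step.}
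Let $F\in\cG$ be minimal, and keep the notation of Section~\ref{section.minimal}. By Proposition~\ref{proposition.geometry}(iii), $\Phi$ is the composite
\[
\Ch(X)[E_F][E_Y\mid Y\in\cH]\ \xrightarrow{\ \rho\ }\ \Ch(\wt X)[E_Y\mid Y\in\cH]\ \xrightarrow{\ \wt\Phi\ }\ \Ch(X_\cG),
\]
where $\rho$ applies $\rho_\emptyset$ to the coefficients and $\wt\Phi$ is the homomorphism attached to $(\wt X,\wt\cH)$. By Proposition~\ref{proposition.Chow}(i), $\rho$ is onto and its kernel is generated by $K_\emptyset$.

By Proposition~\ref{proposition.geometry}, $\wt\cH$ is a building set whose intersections are the $\wt{Z_S}$. Since $\rho_S$ factors through $\rho_\emptyset$, the restriction $\Ch(\wt X)\to\Ch(\wt{Z_S})$ is onto with kernel $\rho_\emptyset(K_S)$. We may therefore apply the induction hypothesis to $(\wt X,\wt\cH)$, using the lifted Chern polynomials of Proposition~\ref{proposition.Chow}(ii). It says that $\wt\Phi$ is onto, and that its kernel is generated by the images under $\rho$ of
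\begin{align}
&E^S\cdot K_S && (S\subseteq\cH),\label{equation.first}\\
&E^S\cdot Q_{S,Y}\Bigl(-\sum_{G\in\cH,\ G\subseteq Y}E_G-\varepsilon_YE_F\Bigr) && (Y\in\cH,\ S\subseteq\cG_{>Y}).\label{equation.second}
\end{align}
Hence $\Phi$ is onto. As \eqref{equation.first} includes $K_\emptyset$, the kernel of $\Phi$ is generated by \eqref{equation.first} and \eqref{equation.second}.

The argument of $Q_{S,Y}$ in \eqref{equation.second} is $-\sigma_Y$, so these elements are the relations (b) with $Y\neq F$. Since $\sigma_F=E_F$, inserting the generators of $K_S$ into \eqref{equation.first} gives
\[
E^S\cdot J_{Z_S},\qquad
E^{S\cup\{F\}}\cdot J_{Z_{S\cup\{F\}}},\qquad
E^{S\smallsetminus S^+}\cdot E^{S^+}Q_{S^+,F}(-\sigma_F)\qquad(S\subseteq\cH).
\]
The first two families together are the relations (a). The third consists of multiples of the relations (b) with $Y=F$, and it contains each of those relations, for $S=S^+$. So (a) and (b) generate $\ker\Phi$.\qed

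\subsection{Proof of Theorem~\ref{theorem.main}}

Apply Theorem~\ref{theorem.subsets} with $Q_{S,Y}:=P_{Z_S,Y}$ when $Y\subsetneq Z_S$, and $Q_{S,Y}:=1$ when $Y=Z_S$. It shows that $\Phi$ is onto. Let $I$ be the ideal generated by (1)--(4).

The relations (1) lie in $\ker\Phi$ by Theorem~\ref{theorem.Li}(iii). The relations (2) and (4) are (a) and (b) for $S=\Fact(Z)$, and (3) is (b) for $S=\emptyset$. Thus $I\subseteq\ker\Phi$.

Conversely, consider a relation (a) or (b) with index set $S$. If $S$ is empty, the relation is zero or of type (3). If $S$ is not nested, it is a multiple of a relation (1). Otherwise $S$ comes from a nonempty chain in $\cA$; let $Z$ be the smallest term of the chain. Every member of $S$ contains $Z$, and $\Fact(Z)\subseteq S$. Therefore $Z_S=Z$, and $E^{\Fact(Z)}$ divides $E^S$. A relation (a) is then a multiple of a relation (2). For a relation (b) we have $Y\neq Z$, because $\Fact(Y)=\{Y\}$ and $Y\notin S$, so it is a multiple of a relation (4). Hence $\ker\Phi\subseteq I$.\qed

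\section{An example of the inductive step}
\label{section.example}

We close by showing where relations (1) and (4) come from in our argument. The building set below is used in \cite[Section~5.2]{GGG} to show that relations (4) cannot be omitted.

\begin{example}
Let $X=\mathbb{P}^3$, with hyperplane class $h$, and let $\cG=\{p,L_1,L_2\}$ consist of two lines and their common point. We take $F=p$ and $Q_{S,Y}(t)=(t+h)^{\dim Z_S-\dim Y}$. Then $\wt\cH$ is a pair of disjoint lines in $\Bl_p\mathbb{P}^3$, and Proposition~\ref{proposition.Chow}(i) gives the following ideals of $\Ch(\mathbb{P}^3)[E_p]$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
S & \wt{Z_S} & K_S\\ \hline
\emptyset & \Bl_p\mathbb{P}^3 & \langle\, hE_p,\ (h-E_p)^3\,\rangle\\
\{L_i\} & \wt{L_i} & \langle\, h^2,\ hE_p,\ h-E_p\,\rangle\\
\{L_1,L_2\} & \emptyset & \langle\,1\,\rangle
\end{array}
\]
The kernel of $\Phi$ is generated by the products $E^S\cdot K_S$ and by the two elements $(h-E_p-E_{L_i})^2$ from \eqref{equation.second}. The middle row yields the relation $E_{L_i}(h-E_p)$ of type (4), which records that $h-E$ restricts to zero on $\wt{L_i}$. The last row yields the relation $E_{L_1}E_{L_2}$ of type (1). After the first blow-up, both have become relations of type (a).
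\end{example}

\end{document}
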